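# Talagrand's inequality and geometric influences for non-product measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Cordero-Erausquin and Ledoux proved Talagrand's $L^1$–$L^2$ inequality, and an $L^1$ version suited to geometric influences, for products of hypercontractive measures with curvature bounded below. We remove the product hypothesis from both results, with constants free of the dimension. The $L^1$ inequality is obtained in a stronger form, which contains the Eldan–Gross inequality and is equivalent to hypercontractivity. The commutation of the semigroup with partial derivatives is replaced by Bochner's formula and by a Lipschitz approximation based on mass transport.*

## 1. Introduction

Let $\mu$ be the uniform measure on $\{-1,+1\}^N$, and let $D_if(x)=f(x^i)-f(x)$, where $x^i$ is $x$ with its $i$-th sign changed. Talagrand's inequality [T] states that

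$$\mathrm{Var}_\mu(f)\le C\sum_{i=1}^N\frac{\|D_if\|_2^2}{1+\log(\|D_if\|_2/\|D_if\|_1)}.\tag{1}$$

It contains the theorem of Kahn, Kalai and Linial [K-K-L] on influences. Cordero-Erausquin and Ledoux [CE-L, Theorem 1] extended (1) to hypercontractive semigroups whose Dirichlet form splits along directions $D_i$ with the commutation property

$$|D_iP_tf|\le e^{\kappa t}P_t|D_if|.\tag{2}$$

Their main continuous example is a hypercontractive measure $d\mu=e^{-V}dx$, with constant $\rho$ and $V''\ge-\kappa$, which is a *product* along an orthogonal decomposition $\mathbb R^n=X_1\oplus\dots\oplus X_N$. Write $\nabla_if$ for the component of $\nabla f$ in $X_i$, and $I_i=\|\nabla_if\|_1$. For such products, Theorem 6 of [CE-L] gives, when $|f|\le1$,

$$\mathrm{Var}_\mu(f)\le C(\rho,\kappa)\sum_{i=1}^N\frac{I_i(1+I_i)}{[1+\log^+(1/I_i)]^{1/2}}.\tag{3}$$

This recovers the sharp lower bound $\sqrt{\log N}/N$ of Keller, Mossel and Sen [K-M-S] on the largest geometric influence of a set of Gaussian measure $1/2$.

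Without independence, the off-diagonal blocks of $V''$ mix the partial gradients and (2) fails. Non-product measures are singled out in [K-M-S] as the most challenging direction for extending the theory. The later progress known to us is of two kinds.

- For product measures, Eldan and Gross [E-G] proved on the cube an inequality, going back to a conjecture of Talagrand, that links the surface area to the sum of the squared influences. It was extended to products of positively curved spaces by Ivanisvili and Zhang [I-Z]. Han and Li [H-L] give Gaussian versions for bounded functions and for higher derivatives.
- For dependent discrete spins with bounded marginals, inequalities of type (1) were obtained by Koehler, Lifshitz, Minzer and Mossel [K-L-M-M] for hypercontractive Markov random fields of bounded degree. Chen, Chen and Zhang [C-C-Z] obtained them, together with the Eldan–Gross inequality, under Dobrushin type conditions.

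We show that in $\mathbb R^n$ no assumption on the dependence is needed. For *every* hypercontractive measure with $V''\ge-\kappa$, and *every* orthogonal decomposition, (1) holds with $D_i=\nabla_i$. Moreover, for $|f|\le1$,

$$\mathrm{Var}_\mu(f)\le C(\rho,\kappa)\int\Big(\sum_{i=1}^N\frac{|\nabla_if|^2}{1+\log^+(1/W_i)}\Big)^{1/2}d\mu,\qquad W_i=I_1^2+\dots+I_i^2.\tag{4}$$

This is our main result (Theorem 8). It implies (3), without the factors $1+I_i$, and it implies the Eldan–Gross inequality

$$\mathrm{Var}_\mu(f)\Big[1+\log^+\Big(1\Big/\sum_{i=1}^NI_i^2\Big)\Big]^{1/2}\le C(\rho,\kappa)\,\|\nabla f\|_1.\tag{5}$$

No upper bound on $V''$ is involved. For instance, the constants are numerical for the Gaussian measure conditioned on any convex body. Conversely, each of (1), (4) and (5) forces hypercontractivity, and the curvature bound cannot be dropped.

The paper has two parts. Section 2 proves (1) with (2) replaced by one integrated Bochner inequality. Section 3 passes from $L^2$ to $L^1$ norms. The interpolation used for this step in [CE-L] rests on (2), and we use mass transport and a separation argument instead.

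We end this introduction with the framework, for which we refer to [B-G-L]. Let $L$ be a Markov generator, reversible for a probability measure $\mu$, with semigroup $(P_t)$ and Dirichlet form $\mathcal E$. Write $\mathcal E(f)=\mathcal E(f,f)$. We denote by $\lambda>0$ and $0\le\rho\le\lambda$ any constants such that

$$\lambda\,\mathrm{Var}_\mu(f)\le\mathcal E(f),\qquad\rho\,\mathrm{Ent}_\mu(f^2)\le2\,\mathcal E(f).$$

Hypercontractivity means that one can take $\rho>0$, and $\lambda=\rho$ is then admissible. The spectral profile is

$$\Lambda(a)=\inf\big\{\mathcal E(h)/\|h\|_2^2\ ;\ 0<\mu(h\ne0)\le a\big\},\qquad0<a\le1.$$

Jensen's inequality gives $\mathrm{Ent}_\mu(h^2)\ge\|h\|_2^2\log(1/\mu(h\neq0))$, so that

$$\Lambda(a)\ge\frac\rho2\log\frac1a.\tag{6}$$

On $\mathbb R^n$, the potential $V$ is smooth unless stated otherwise, $L=\Delta-\nabla V\cdot\nabla$ and $\mathcal E(f)=\int|\nabla f|^2d\mu$. The component of a vector $z$ in $X_i$ is $z_i$. The letter $C$ stands for numerical constants, and terms with a vanishing numerator are read as $0$.

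## 2. Bochner's formula and Talagrand's inequality

Assume that $\mathcal E(f,g)=\sum_{i=1}^N\int D_if\cdot D_ig\,d\mu$ for linear, possibly vector-valued, operators $D_i$. This is so in all the examples of [CE-L]. Our hypothesis is that, for some $\kappa\ge0$ and all $v$ in a core of $L$,

$$\sum_{i=1}^N\mathcal E\big(|D_iv|\big)\le\|Lv\|_2^2+\kappa\,\mathcal E(v).\tag{7}$$

This is weaker than commutation. Indeed, (2) gives $\sum_i\big\|P_t|D_iv|\big\|_2^2\ge e^{-2\kappa t}\mathcal E(P_tv)$, with equality at $t=0$, and comparing derivatives at $0$ yields (7).

From now on we put $\tau=\lambda+\kappa$ and

$$\|g\|_*=\sup\Big\{\int|g|\,h\,d\mu\ ;\ h\ge0,\ \mathcal E(h)+\tau\|h\|_2^2\le1\Big\}.$$

The first part of the next lemma adapts the $H^{-1}$ variance inequality of Klartag [K] and Barthe and Klartag [B-K]. The second is the usual truncation behind Nash inequalities.

**Lemma 1.** *Under (7), every $f$ in the Dirichlet domain satisfies*

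$$\mathrm{Var}_\mu(f)\le\frac{2\tau}\lambda\sum_{i=1}^N\|D_if\|_*^2.\tag{8}$$

*Moreover, for $g\in L^2(\mu)$ and $0<a\le1$,*

$$\|g\|_*\le\frac{\|g\|_2}{\sqrt\tau},\qquad\|g\|_*\le\frac{\|g\|_1}{\sqrt{\tau a}}+\frac{\|g\|_2}{\sqrt{\tau+\Lambda(a)}}.\tag{9}$$

*Proof.* Let $v$ be in the core. The spectral gap gives $\lambda\mathcal E(v)\le\|Lv\|_2^2$, so by (7)

$$\sum_i\Big(\mathcal E(|D_iv|)+\tau\|D_iv\|_2^2\Big)\le\Big(1+\frac{\kappa+\tau}\lambda\Big)\|Lv\|_2^2=\frac{2\tau}\lambda\|Lv\|_2^2.$$

By the Cauchy–Schwarz inequality,

$$-\int f\,Lv\,d\mu\le\sum_i\int|D_if|\,|D_iv|\,d\mu\le\Big(\frac{2\tau}\lambda\sum_i\|D_if\|_*^2\Big)^{1/2}\|Lv\|_2.$$

The functions $Lv$ are dense among the mean zero functions of $L^2(\mu)$, and (8) follows.

The first bound in (9) is clear. For the second, let $h$ be as in the definition of $\|g\|_*$, and put $s=(\tau a)^{-1/2}$ and $k=(h-s)_+$. Chebyshev's inequality gives $\mu(k\ne0)\le a$. Hence

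$$(\tau+\Lambda(a))\|k\|_2^2\le\mathcal E(k)+\tau\|k\|_2^2\le1.$$

It remains to write $\int|g|h\,d\mu\le s\|g\|_1+\|g\|_2\|k\|_2$. ∎

**Theorem 2.** *Under (7), every $f$ in the Dirichlet domain satisfies*

$$\mathrm{Var}_\mu(f)\le\frac{12\,\tau}\lambda\sum_{i=1}^N\frac{\|D_if\|_2^2}{\tau+\rho\log(\|D_if\|_2/\|D_if\|_1)}.$$

*In particular, if $\rho>0$, then (1) holds with constant $12(1+\kappa/\rho)/\rho$.*

*Proof.* Apply (9) to $g=D_if$ with $a=\|g\|_1/\|g\|_2$. Put $\ell=\tau+\rho\log(1/a)$. Since $\rho\le\tau$, we have $\tau/a\ge\ell$, and (6) gives $\tau+\Lambda(a)\ge\ell/2$. Thus $\|g\|_*^2\le(1+\sqrt2)^2\|g\|_2^2/\ell$. Insert this in (8). ∎

The first application is Corollary 3 of [CE-L] without its product hypothesis.

**Corollary 3.** *Let $d\mu=e^{-V}dx$ on $\mathbb R^n$ with $V''\ge-\kappa$. For every orthogonal decomposition, (7) holds with $D_i=\nabla_i$, and hence so do Lemma 1 and Theorem 2.*

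*Proof.* Smooth compactly supported functions form a core of $L$ [B-G-L, Section 3.2]. For such $v$, Bochner's formula reads

$$\|Lv\|_2^2=\int\big(\|v''\|_{HS}^2+V''\nabla v\cdot\nabla v\big)\,d\mu.$$

Since $\sum_i\big|\nabla|\nabla_iv|\big|^2\le\|v''\|_{HS}^2$ almost everywhere, (7) follows. ∎

Condition (7) also reaches discrete models with dense interactions. The computation below is a Bochner identity in the manner of Boudou, Caputo, Dai Pra and Posta [B-C-DP-P].

**Corollary 4.** *Let $\mu(x)$ be proportional to $\exp(\frac12Jx\cdot x+\eta\cdot x)$ on $\{-1,+1\}^N$, where $\eta\in\mathbb R^N$ and $J$ is symmetric, with zero diagonal and operator norm $\|J\|\le1/6$. Then (1) holds for $\mu$ with a numerical constant.*

*Proof.* Put $r_i(x)=\mu(x^i)/\mu(x)$. The form $\mathcal E(f)=\sum_i\|D_if\|_2^2$ has generator $L=\sum_i(1+r_i)D_i$. By [B-B, Theorem 1 and Remark (ii)], it satisfies a logarithmic Sobolev inequality with a constant depending only on $\delta$ when the spectrum of $J$ has diameter at most $\delta<1$. So it suffices to check (7) with $\kappa=0$.

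Fix $i\ne j$ and partition the cube into squares $F=\{x,x^i,x^j,x^{ij}\}$. On each square, $(D_iD_jv)^2$ is constant and equal to $\sum_{x\in F}D_iv(x)D_jv(x)$. Also, for $x\in F$,

$$\frac{\mu(F)}{\mu(x)}=(1+r_i)(1+r_j)+r_ir_j\Theta_{ij},\qquad\Theta_{ij}=e^{4J_{ij}x_ix_j}-1.$$

Set $y_i=r_iD_iv$. Summing over the squares with weights $\mu(F)$, and then over $i\neq j$, gives

$$\sum_{i\ne j}\|D_iD_jv\|_2^2=\|Lv\|_2^2-\sum_i\|(1+r_i)D_iv\|_2^2+\int\Theta y\cdot y\,d\mu.$$

The operator norm is submultiplicative for entrywise products, so $\|\Theta\|\le e^{4\|J\|}-1\le1$. The right-hand side is therefore at most $\|Lv\|_2^2$. The left-hand side is at least $\sum_i\mathcal E(|D_iv|)$, because $|D_iv|$ does not depend on $x_i$. ∎

In particular, (1) and the Kahn–Kalai–Linial bound hold with high probability for the Sherrington–Kirkpatrick model at inverse temperature $\beta<1/12$, where $\|J\|\to2\beta$. The ratios $r_i$ of this model are not bounded uniformly in $N$, so it lies outside the bounded marginal setting of [K-L-M-M] and [C-C-Z].

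## 3. Mass transport and geometric influences

In this section $d\mu=e^{-V}dx$ on $\mathbb R^n=X_1\oplus\dots\oplus X_N$, with $V''\ge-\kappa$. The dilation $x\mapsto\sqrt\tau\,x$ divides $\kappa,\lambda,\rho,\Lambda$ by $\tau$, and gradients by $\sqrt\tau$. We may therefore work with $\tau=1$, and do so until the statement of Theorem 8. Then $V''\ge-1$ and $\rho\le\lambda\le1$.

To apply Lemma 1, we must replace $f$ by a nearby function whose gradient is controlled in $L^2$, while keeping all $N$ norms $\|\nabla_if\|_1$ under control. In the product case, $P_tf$ does this. We shall first approximate $f$ with respect to one arbitrary norm, and then let the norm vary.

Let $K$ be a symmetric convex body contained in the Euclidean unit ball. Let $\|\cdot\|_K$ be the norm with unit ball $K$, and $h_K(p)=\max_{z\in K}p\cdot z$ the dual norm. The next lemma rests on the density bound along displacement interpolation, which goes back to McCann [M]. See [R] for the use of such bounds in $L^1$ Poincaré inequalities.

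**Lemma 5.** *Let $\pi$ be a positive measure on $\mathbb R^n\times\mathbb R^n$, carried by $\{x-y\in K\}$, whose two marginals are at most $\mu$. Then, for every bounded Lipschitz function $f$,*

$$\int\big(f(x)-f(y)\big)\,d\pi\le2\int h_K(\nabla f)\,d\mu.$$

*Proof.* By mollification and restriction, we may assume that $f$ is smooth and $\pi$ has compact support. Its marginals are $\nu_0=g_0\,dx$ and $\nu_1=g_1\,dx$, with $g_0,g_1\le e^{-V}$.

Fix $\varepsilon>0$. Choose a smooth uniformly convex function $c\ge0$ with $c\le\varepsilon$ on $K$ and $c\ge1$ outside $\frac32K$. (Mollify a large multiple of the distance to $K$ and add a small multiple of $|z|^2$.) Let $T$ be the optimal map from $\nu_0$ to $\nu_1$ for the cost $c(x-y)$. It costs no more than $\pi$, so

$$\nu_0\big(x-Tx\notin\tfrac32K\big)\le\varepsilon.\tag{10}$$

By the Gangbo–McCann theorem ([G-M], [V, Theorem 2.44]), this map exists, and there is a $c$-concave function $\psi$ such that, for $\nu_0$-almost every $x$,

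$$z\mapsto c(z-Tx)-\psi(z)\quad\text{is minimal at }z=x.\tag{11}$$

Since $c$ is smooth and the supports are compact, $\psi$ may be taken locally semiconcave. By Alexandrov's theorem, there is a Borel set $\Sigma$ of full $\nu_0$-measure on which (11) holds and $\nabla\psi$ is differentiable. On $\Sigma$, (11) gives $\nabla c(x-Tx)=\nabla\psi(x)$ and $H:=c''(x-Tx)\ge\psi''(x)$. Hence $T|_\Sigma$ is differentiable, and $DT=H^{-1}(H-\psi'')$ has real non-negative eigenvalues. For $0<s<1$, the map $T_s=(1-s)\mathrm{Id}+sT$ thus satisfies

$$\det DT_s\ge(\det DT)^s.$$

The map $T_s$ is injective on $\Sigma$. Indeed, suppose $T_sx=T_sx'$, and put $d=x-Tx$, $d'=x'-Tx'$. By (11),

$$c(d)+c(d')\le c(x'-Tx)+c(x-Tx')=c\big((1-s)d+sd'\big)+c\big(sd+(1-s)d'\big).$$

Strict convexity forces $d=d'$, and then $x=x'$.

The set $\Sigma$ is a countable union of sets on which $T$ is Lipschitz, so the area formula applies. For Borel $F\subset\Sigma$, it gives

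$$\nu_0(F)\le\nu_1(T(F))\le\int_Fg_1(Tx)\det DT\,dx.$$

Thus $g_0\le(g_1\circ T)\det DT$ almost everywhere on $\Sigma$. Writing $g_0=g_0^{1-s}g_0^s$ and using $V''\ge-1$, we get

$$g_0(x)\le e^{-(1-s)V(x)-sV(Tx)}(\det DT)^s\le e^{|x-Tx|^2/8}\,e^{-V(T_sx)}\det DT_s.\tag{12}$$

When $x-Tx\in\frac32K$, we have $|x-Tx|\le\frac32$ and

$$f(x)-f(Tx)\le\frac32\int_0^1h_K\big(\nabla f(T_sx)\big)\,ds.$$

Integrate against $\nu_0$, use (12), and change variables by the injective map $T_s$. Together with (10), this yields

$$\int\big(f(x)-f(y)\big)d\pi=\int(f-f\circ T)\,d\nu_0\le2\varepsilon\|f\|_\infty+\frac32e^{9/32}\int h_K(\nabla f)\,d\mu.$$

Since $\frac32e^{9/32}<2$ and $\varepsilon$ is arbitrary, the lemma follows. ∎

By duality, we obtain an approximation whose constants depend neither on $K$ nor on $n$.

**Lemma 6.** *Let $f:\mathbb R^n\to[0,1]$ be Lipschitz, and put $S=\int h_K(\nabla f)\,d\mu$. There is a Lipschitz function $u:\mathbb R^n\to[0,1]$ such that*

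$$\|f-u\|_2^2\le20S,\qquad h_K(\nabla u)\le3\ \text{ a.e.},\qquad\int h_K(\nabla u)\,d\mu\le60S.$$

*Proof.* We may assume $S>0$. The functions of $L^2(\mu)$ that are $1$-Lipschitz for $\|\cdot\|_K$ form a closed convex set $\mathcal L$. Let $v$ be the point of $\mathcal L$ nearest to $f$, and put $g=f-v$.

Since $\mathcal L$ is stable under truncation and under adding constants, $0\le v\le1$ and $\int g\,d\mu=0$. Moreover, $v$ maximizes $\int gv'\,d\mu$ over $v'\in\mathcal L$. In particular, $\int gv\,d\mu\ge0$.

The spectral gap ensures that $\mu$ has finite moments. The Kantorovich–Rubinstein theorem [V, Theorem 1.14] then gives a coupling $\pi$ of $g_+\mu$ and $g_-\mu$ such that

$$\int\|x-y\|_K\,d\pi=\int gv\,d\mu=\int\big(v(x)-v(y)\big)\,d\pi.$$

Hence $\|x-y\|_K=v(x)-v(y)\le1$ for $\pi$-almost every $(x,y)$. As $|g|\le1$, Lemma 5 applies, and

$$\|f-v\|_2^2\le\int gf\,d\mu=\int\big(f(x)-f(y)\big)\,d\pi\le2S.\tag{13}$$

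To control the gradient in $L^1$, we cut $f$ into thin layers. For $0\le k<m$, let $f_k=\min((mf-k)_+,1)$. Then $f=\frac1m\sum_kf_k$, and $h_K(\nabla f)=\frac1m\sum_kh_K(\nabla f_k)$ almost everywhere. Let $v_k$ be the point of $\mathcal L$ nearest to $f_k$, and set

$$u_k=\min\big((3v_k-1)_+,1\big),\qquad\Omega_k=\{|f_k-v_k|\ge\tfrac13\}\cup\{0<f_k<1\}.$$

We have $|f_k-u_k|\le1$ and $h_K(\nabla u_k)\le3$. Outside $\Omega_k$, $u_k=f_k$ and $\nabla u_k=0$. The sets $\{0<f_k<1\}$ are disjoint, so (13) for each $f_k$ gives, for large $m$,

$$\frac1m\sum_k\mu(\Omega_k)\le18S+\frac1m\le20S.$$

The function $u=\frac1m\sum_ku_k$ has the required properties. ∎

The next statement takes the place of the commutation (2). It controls all the directions at once.

**Proposition 7.** *Let $f:\mathbb R^n\to[0,1]$ be Lipschitz. Let $0<t_i\le1$ and $b_i>\|\nabla_if\|_1$ for $i=1,\dots,N$, and put*

$$M=\int\Big(\sum_it_i|\nabla_if|^2\Big)^{1/2}d\mu.$$

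*There exist a Lipschitz function $u:\mathbb R^n\to[0,1]$ and measurable vector fields $\xi,\zeta$ such that*

$$\nabla u=\xi+\zeta,\quad\|f-u\|_2^2\le40M,\quad\sum_it_i\|\xi_i\|_2^2\le360M,\quad\|\zeta\|_2^2\le360M,\tag{14}$$

*and $\|\xi_i\|_1\le121\,b_i$ for every $i$.*

*Proof.* We may assume $M>0$. Fix first $w\in\mathbb R_+^N$ with $w\cdot b=M$. Let $K$ be the convex hull of the union of

$$\Big\{z\ ;\ \sum_i|z_i|^2/t_i\le1\Big\}\qquad\text{and}\qquad Q=\big\{z\ ;\ |z|\le1,\ |z_i|\le w_i\text{ for all }i\big\}.$$

This body lies in the unit ball, and

$$\Big(\sum_it_i|p_i|^2\Big)^{1/2}\le h_K(p)\le\Big(\sum_it_i|p_i|^2\Big)^{1/2}+\sum_iw_i|p_i|.$$

Hence $S\le2M$ in Lemma 6. Let $u$ be the function given by that lemma. At a point where $p=\nabla u$ exists, define

$$(\xi_i,\zeta_i,z_i)=\begin{cases}(p_i,\ 0,\ w_ip_i/|p_i|)&\text{if }|p_i|>3w_i,\\(0,\ p_i,\ p_i/3)&\text{otherwise.}\end{cases}$$

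Then $z/\max(1,|z|)\in Q$, so that

$$3|z|^2\le p\cdot z\le\max(1,|z|)\,h_K(p)\le3\max(1,|z|).$$

Therefore $|z|\le1$, and

$$\sum_iw_i|\xi_i|+\tfrac13|\zeta|^2=p\cdot z\le h_K(p).$$

Also $\sum_it_i|\xi_i|^2\le h_K(p)^2\le3h_K(p)$. Since $\int h_K(\nabla u)\,d\mu\le120M$, integration shows that $(u,\xi,\zeta)$ satisfies (14) and

$$\sum_iw_i\|\xi_i\|_1\le120\,w\cdot b.\tag{15}$$

Now let $\mathcal C$ be the set of $y\in\mathbb R^N$ for which some triple satisfying (14) has $\|\xi_i\|_1\le y_i$ for all $i$. This set is non-empty, convex, and stable under increasing the coordinates.

Suppose that $121\,b\notin\mathcal C$. By separation, there is $w\ne0$ with $w\cdot y\ge121\,w\cdot b$ for all $y\in\mathcal C$. Necessarily $w\in\mathbb R_+^N$, and we may normalize it by $w\cdot b=M$. This contradicts (15). ∎

We can now prove the main result, which we state without normalization.

**Theorem 8.** *Let $d\mu=e^{-V}dx$ be a probability measure on $\mathbb R^n$ with $V''\ge-\kappa$, $\kappa\ge0$, with spectral gap $\lambda>0$ and logarithmic Sobolev constant $\rho\ge0$. Put $\tau=\lambda+\kappa$, and let $\mathbb R^n=X_1\oplus\dots\oplus X_N$ be any orthogonal decomposition. Let $f$ be locally Lipschitz with $|f|\le1$, and put $I_i=\|\nabla_if\|_1$ and $W_i=I_1^2+\dots+I_i^2$. Then*

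$$\mathrm{Var}_\mu(f)\le\frac{C\tau}\lambda\int\Big(\sum_{i=1}^N\frac{|\nabla_if|^2}{\tau+\rho\log^+(\tau/W_i)}\Big)^{1/2}d\mu.\tag{16}$$

*More generally, for all $a_1,\dots,a_N\in(0,1]$,*

$$\mathrm{Var}_\mu(f)\le\frac{C\tau}\lambda\bigg[\int\Big(\sum_{i=1}^N\frac{|\nabla_if|^2}{\tau+\Lambda(a_i)}\Big)^{1/2}d\mu+\sum_{i=1}^N\frac{I_i^2}{\tau a_i}\bigg].\tag{17}$$

When $\rho>0$, we have $\tau\ge\rho$ and $\tau/\lambda\le1+\kappa/\rho$, so (16) gives (4). When $\rho=0$, it reduces to the Buser type inequality of [L].

*Proof.* We may assume that $\tau=1$ and $\nabla f\in L^1(\mu)$.

We start with (17). Replacing $f$ by $(1+f)/2$ and multiplying by cut-off functions, we may take $f$ Lipschitz with values in $[0,1]$. Apply Proposition 7 with $t_i=1/(1+\Lambda(a_i))$. By (9),

$$\|\nabla_iu\|_*\le\|\xi_i\|_*+\|\zeta_i\|_*\le a_i^{-1/2}\|\xi_i\|_1+t_i^{1/2}\|\xi_i\|_2+\|\zeta_i\|_2.$$

Inequality (8), which holds by Corollary 3, then gives

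$$\mathrm{Var}_\mu(u)\le\frac6\lambda\Big(121^2\sum_i\frac{b_i^2}{a_i}+720M\Big).$$

Moreover $\mathrm{Var}_\mu(f)\le2\,\mathrm{Var}_\mu(u)+80M$ and $\lambda\le1$. Letting $b_i\downarrow I_i$ proves (17).

We turn to (16). Call $R$ the integral that appears there, put $W=W_N$, and ignore the indices with $I_i=0$. The function $\omega(s)=1+\log^+(1/s)$ is non-increasing, and $\omega(s)\le2s^{-1/2}$ on $(0,1]$. By Minkowski's inequality and $\rho\le1$,

$$R^2\ge\sum_i\frac{I_i^2}{\omega(W_i)}\ge\int_0^W\frac{ds}{\omega(s)}\ge\frac13\min(W,1)^{3/2}.$$

If $W\ge1$, then $\mathrm{Var}_\mu(f)\le1\le\sqrt3R$ and we are done.

If $W<1$, take $a_i=W_i^{1/4}$ in (17). By (6), the integral in (17) is at most $\sqrt8R$. The remaining term satisfies

$$\sum_i\frac{I_i^2}{W_i^{1/4}}\le\int_0^Ws^{-1/4}ds=\frac43W^{3/4}\le3R.$$

This proves (16). ∎

For a Borel set $A$, define the geometric influence by $I_i(A)=\int e^{-V}d|\nabla_i\mathbf 1_A|$, with the value $+\infty$ if the distribution $\nabla_i\mathbf 1_A$ is not a measure. If $A$ has a smooth boundary with unit normal $\nu$, this is $\int_{\partial A}|\nu_i|e^{-V}$, which is the notion used for products in [K-M-S] and [CE-L]. The perimeter $P(A)$ is defined in the same way from the full gradient.

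**Corollary 9.** *In the setting of Theorem 8,*

$$\mathrm{Var}_\mu(f)\le\frac{C\tau}\lambda\sum_{i=1}^N\frac{I_i}{[\tau+\rho\log^+(\sqrt\tau/I_i)]^{1/2}},\tag{18}$$

$$\mathrm{Var}_\mu(f)\Big[\tau+\rho\log^+\Big(\tau\Big/\sum_{i=1}^NI_i^2\Big)\Big]^{1/2}\le\frac{C\tau}\lambda\,\|\nabla f\|_1.\tag{19}$$

*Both hold for $f=\mathbf 1_A$, with $I_i(A)$ and $P(A)$ in place of $I_i$ and $\|\nabla f\|_1$. If $\mu(A)=a\in(0,1)$, then*

$$\max_{1\le i\le N}I_i(A)\ge\frac\lambda{C\tau}\cdot\frac{a(1-a)}N\Big[\tau+\rho\log\frac N{a(1-a)}\Big]^{1/2}.\tag{20}$$

*Proof.* Take $\tau=1$. Inequality (19) follows from (16) because $W_i\le W_N$.

For (18), order the directions so that $I_1\le\dots\le I_N$. We may assume that the sum in (18) is less than $1$. Then every $I_j$ is less than $1$. Since $s\,\omega(s)\le1$ on $(0,1]$, we also have $\sum_jI_j^{3/2}\le1$. Hence

$$W_i\le I_i^{1/2}\sum_{j\le i}I_j^{3/2}\le I_i^{1/2}.$$

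Insert this in (16) and bound the $\ell^2$ norm by the $\ell^1$ norm.

For sets, mollify $\mathbf 1_A$ at scale $\varepsilon$ and multiply by a cut-off at radius $r$. As $\varepsilon\to0$ and then $r\to\infty$, the variance tends to $a(1-a)$. The upper limits of $\|\nabla_if\|_1$ and $\|\nabla f\|_1$ are at most $I_i(A)$ and $P(A)$. So (18) and (19) pass to the limit.

Finally, put $\delta=a(1-a)/N$. If some $I_i(A)$ is at least $\sqrt\delta$, then (20) holds because $\sqrt\delta\ge\delta\,\omega(\delta)^{1/2}$. Otherwise every logarithm in (18) is at least $\frac12\log(1/\delta)$, and (20) follows from (18). ∎

Thus, if $V''\ge\mathrm{Id}$, every set of measure $1/2$ has a coordinate of influence at least $\sqrt{\log n}/(Cn)$, in every orthonormal basis. This order is optimal already for the Gaussian measure [K-M-S].

Smoothness of $V$ is not essential. Suppose only that $V+\kappa|x|^2/2$ is convex, with values in $(-\infty,+\infty]$. Convolve $\mu$ with a Gaussian measure of covariance $\varepsilon\,\mathrm{Id}$, where $\kappa\varepsilon<1$. The new potential is smooth, and its Hessian is at least $-\kappa/(1-\kappa\varepsilon)$ by the Brascamp–Lieb variance bound. By tensorization, the constants $\lambda/(1+\varepsilon\lambda)$ and $\rho/(1+\varepsilon\rho)$ are admissible for it. Letting $\varepsilon\to0$, we obtain Theorem 2, (16), (18) and (19) for $\mu$, for bounded $C^1$ functions with bounded gradient. This covers log-concave measures on convex bodies.

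We next show that hypercontractivity is exactly the right hypothesis.

**Proposition 10.** *Let $d\mu=e^{-V}dx$ be any probability measure with $V''\ge-\kappa$, and fix an orthogonal decomposition. Each of (1) (with $D_i=\nabla_i$), (4) and (5) is equivalent to hypercontractivity. The constants depend only on one another and on $\kappa$.*

*Proof.* We have shown that hypercontractivity implies the three inequalities, and (4) implies (5). We claim that each of (1) and (5) gives, for some $c>0$,

$$\Lambda(a)\ge c\log(1/a),\qquad0<a\le\tfrac12.\tag{21}$$

Let $\mu(h\ne0)\le a\le\frac12$. Then $\mathrm{Var}_\mu(h)\ge\frac12\|h\|_2^2$ and $\|\nabla_ih\|_1\le\sqrt a\,\|\nabla_ih\|_2$. So (1) gives (21).

Assume now (5), and note that $\sum_iI_i(A)^2\le P(A)^2$. Distinguishing whether or not $P(A)^2\le\mu(A)$, we get

$$P(A)\ge c'\mu(A)\sqrt{\log(1/\mu(A))}\qquad\text{when }\mu(A)\le\tfrac12.$$

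The co-area formula for $h^2$ and the Cauchy–Schwarz inequality then give (21).

The passage from (21) to a logarithmic Sobolev inequality is the standard slicing argument. Let $g\ge0$ with $\|g\|_2=1$ and $\mu(g>0)\le\frac12$. Apply (21) to $g$ and to the functions $\min((g-2^k)_+,2^k)$, $k\ge1$, which vanish outside sets of measure at most $4^{-k}$. Summing gives $\mathrm{Ent}_\mu(g^2)\le(C/c)\,\mathcal E(g)$.

For general $f$ with median $m$, apply this by homogeneity to $(f-m)_+$ and $(f-m)_-$. Conclude with Rothaus's inequality [B-G-L, Lemma 5.1.4],

$$\mathrm{Ent}_\mu(f^2)\le\mathrm{Ent}_\mu\big((f-m)^2\big)+2\|f-m\|_2^2,$$

whose last term is controlled by (21) at $a=\frac12$. ∎

The curvature bound cannot be removed either. For large $\kappa$, let $\mu$ have density proportional to $\min(1,\kappa^{-1/2}e^{\kappa x^2/2})$ on $[-1,1]$, so that $V+\kappa x^2/2$ is convex. The reciprocal of the density has integral at most $10$. Hence $(\sup f-\inf f)^2\le10\,\mathcal E(f)$, and by Rothaus's inequality $\lambda=\rho$ may be taken numerical. The set $[0,1]$ has measure $1/2$ and influence of order $\kappa^{-1/2}$. So no version of (3) or (4) is free of $\kappa$, while both sides of (18) are of order one in this example.

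For log-concave measures, a recent preprint [O] states that $1/\rho$ is at most a numerical multiple of the squared subgaussian constant of linear functionals. Granting that result, which is not used above, (1), (4) and (5) hold with dimension-free constants for all uniformly subgaussian log-concave measures.

Finally, (17) applies beyond hypercontractivity. If $\Lambda(a)\ge c\log^\beta(1/a)$ for some $\beta>0$, the choice $a_i=\min(1,I_i)^{1/2}$ gives (3) with the exponent $1/2$ replaced by $\beta/2$, and with a constant depending on $c,\beta,\lambda,\kappa$. This is the non-product form of inequality (27) of [CE-L]. It does not settle the question raised there about products of $e^{-|x|^\alpha}$ with $\alpha>2$, whose dimension-free spectral profile is only logarithmic.

## References

[B-B] R. Bauerschmidt, T. Bodineau. A very simple proof of the LSI for high temperature spin systems. J. Funct. Anal. 276 (2019); arXiv:1712.03676.

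[B-C-DP-P] A.-S. Boudou, P. Caputo, P. Dai Pra, G. Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. J. Funct. Anal. 232 (2006).

[B-G-L] D. Bakry, I. Gentil, M. Ledoux. Analysis and geometry of Markov diffusion operators. Springer (2014).

[B-K] F. Barthe, B. Klartag. Spectral gaps, symmetries and log-concave perturbations. Bull. Hellenic Math. Soc. 64 (2020).

[C-C-Z] Z. Chen, Z. Chen, X. Zhang. Discrete isoperimetric inequalities via curvature. arXiv:2609.24687 (2026).

[CE-L] D. Cordero-Erausquin, M. Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. Lecture Notes in Math. 2050 (2012); arXiv:1105.4533.

[E-G] R. Eldan, R. Gross. Concentration on the Boolean hypercube via pathwise stochastic analysis. Invent. Math. 230 (2022).

[G-M] W. Gangbo, R. McCann. The geometry of optimal transportation. Acta Math. 177 (1996).

[H-L] G. Han, P. Li. High-order Talagrand and Eldan–Gross inequalities via Besov-type variance functionals. arXiv:2606.14876 (2026).

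[I-Z] P. Ivanisvili, H. Zhang. On the Eldan–Gross inequality. arXiv:2407.17864 (2024).

[K] B. Klartag. A Berry–Esseen type inequality for convex bodies with an unconditional basis. Probab. Theory Related Fields 145 (2009).

[K-K-L] J. Kahn, G. Kalai, N. Linial. The influence of variables on Boolean functions. 29th Symposium on Foundations of Computer Science (1988).

[K-L-M-M] F. Koehler, N. Lifshitz, D. Minzer, E. Mossel. Influences in mixing measures. arXiv:2307.07625 (2023).

[K-M-S] N. Keller, E. Mossel, A. Sen. Geometric influences. Ann. Probab. 40 (2012).

[L] M. Ledoux. Spectral gap, logarithmic Sobolev constant, and geometric bounds. Surveys in Differential Geometry IX (2004).

[M] R. McCann. A convexity principle for interacting gases. Adv. Math. 128 (1997).

[O] OpenAI. A dimension-free logarithmic Sobolev inequality for subgaussian log-concave measures. Preprint, github.com/openai/math (2026).

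[R] T. Rajala. Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm. J. Funct. Anal. 263 (2012).

[T] M. Talagrand. On Russo's approximate zero-one law. Ann. Probab. 22 (1994).

[V] C. Villani. Topics in optimal transportation. Amer. Math. Soc. (2003).
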